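# Implicit knowledge is definable from explicit knowledge, but only at non-elementary cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belardinelli and Schipper asked whether implicit knowledge can be derived from explicit knowledge in unawareness structures. Model by model, it cannot: some structures carry no implicit possibility correspondence. The canonical structure does carry one, and this yields a definition of implicit knowledge by explicit formulas that validates the whole Logic of Propositional Awareness. Our main result is that no such definition can be efficient. With two agents, every definition that treats atoms symmetrically incurs a blow-up by a tower of exponentials, and its logic is TOWER-hard. The canonical definition is TOWER-complete. The same proof shows that the logic of speculative knowledge is TOWER-complete on partitional models.

## 1. Introduction

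There are two standard models of unawareness. Fagin–Halpern (FH) models [6] take implicit knowledge as primitive and obtain explicit knowledge by adding awareness. Heifetz–Meier–Schipper (HMS) models [10, 11] contain only explicit knowledge. Can implicit knowledge be recovered from it?

### Previous results

- The two model classes have the same logic of explicit knowledge [9, 3].
- Belardinelli and Schipper [1] give axioms for implicit possibility correspondences on an HMS model. We call such a family a *complement*. They show that complemented HMS models are modally equivalent to FH models, and they describe the two kinds of knowledge as interdefinable. They state no existence theorem for complements.
- Van Ditmarsch, French, Velázquez-Quesada and Wáng [4, 5] show that the primitive implicit knowledge of FH models is not expressible by explicit formulas. They also axiomatize *speculative knowledge* and show, by uniform interpolation, that it is so expressible. It is not implicit knowledge in the FH sense, because an agent does not speculatively know her own unawareness.
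- In other frameworks, implicit knowledge has been defined by deductive closure [15, 12].

I know of no earlier non-elementary lower bound for any of these notions.

### New results

Fix a countably infinite set At of atoms and a finite nonempty set $I$ of agents. Formulas are given by
$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid a_i\varphi\mid k_i\varphi\mid \ell_i\varphi ,$$
where $a_i$, $k_i$ and $\ell_i$ express awareness, explicit knowledge and implicit knowledge. A formula is *explicit* if it contains no $\ell_i$. *Valid* means true in all partitional, propositionally determined FH models (§2). The valid formulas form the Logic of Propositional Awareness. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$.

A **definition of implicit knowledge** $D$ assigns to each agent $i$ and each explicit $\varphi$ an explicit formula $D_i\varphi$ with the same atoms, subject to one requirement. Let $\psi^D$ result from $\psi$ by replacing $\ell_i$ with $D_i$ from the inside out. Then $\psi^D$ must be valid whenever $\psi$ is.

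- The *logic of $D$* is $\{\psi:\psi^D\text{ is valid}\}$.
- $D$ is *neutral* if $D_i(\pi\varphi)\leftrightarrow\pi(D_i\varphi)$ is valid for every permutation $\pi$ of At.
- $D$ is *private* if each $D_i\varphi$ is equivalent to a Boolean combination of formulas $a_i\eta$ and $k_i\eta$.

**Theorem A (definability).**

1. Some HMS model with one agent and two atoms has no complement.
2. The canonical HMS model has a coarsest complement $\Lambda^*$.
3. There is a neutral, private definition $D^*$, and $\psi^{D^*}$ is computable in time $\mathrm{tow}(O(|\psi|))$. The formula $D^*_i\varphi$ holds exactly when $\varphi$ follows logically from what $i$ explicitly knows together with the true formulas $\neg a_ip$.
4. For every definition $D$, the implication $D^*_i\varphi\to D_i\varphi$ is valid. If $D$ is private, so is the converse.

**Theorem B (every neutral definition is non-elementary).** Let $|I|\ge2$.

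1. There are formulas $\varphi_d$ ($d\geq 2$) of length $O(d^2)$, in six atoms, with the following property. For every neutral definition $D$, every explicit formula equivalent to $\varphi_d^D$ has at least $\mathrm{tow}(d-2)$ distinct subformulas.
2. The logic of every neutral definition is TOWER-hard, already with six atoms. The logic of $D^*$ is TOWER-complete.

**Theorem C (speculative knowledge).** Let $|I|\ge2$. On partitional models in which agents know what they are aware of, validity for speculative knowledge is TOWER-complete, already with six atoms. Its translations into explicit formulas obey the lower bound of Theorem B(1).

TOWER is the class of problems decidable in time $\mathrm{tow}(f(n))$ for some elementary $f$, with elementary reductions [13]. In contrast, the Logic of Propositional Awareness is in PSPACE.

The key step is a rigidity lemma (§5). It shows that neutrality forces certain pairs of states to be implicitly indistinguishable. These pairs suffice to simulate propositional quantifiers (§6).

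Two ingredients adapt known ideas. The gluing in §3 follows semantic proofs of uniform interpolation [16, 7]. The recursive comparison of nested sets in §7 is in the tradition of Stockmeyer [14]; see [2] for related lower bounds for ordinary propositional quantifiers on trees.

## 2. Models

Write $E_X$ for the explicit formulas with atoms in $X$, and put $\hat k_i\varphi:=a_i\varphi\wedge\neg k_i\neg\varphi$. The *depth* of an explicit formula is its nesting depth of operators $k_i$, where $a_i\varphi$ has depth 0.

### FH models

An FH model has a set of worlds and a valuation. For each agent $i$ it has a partition of the worlds into *$i$-cells*, and an awareness set $A_i(w)\subseteq\mathrm{At}$ that is constant on each $i$-cell. At a world $w$:

- $a_i\varphi$ holds if all atoms of $\varphi$ lie in $A_i(w)$;
- $\ell_i\varphi$ holds if $\varphi$ holds throughout the $i$-cell of $w$;
- $k_i\varphi$ holds if both do.

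Encoding $a_ip$ as $\ell_ie_{i,p}$, with fresh atoms $e_{i,p}$, embeds this logic in multi-agent S5. Hence it is compact, and validity is in PSPACE [8]. An atom-free formula has the same truth value at all worlds of all models.

For finite $Y$ we define finite sets $T^n_Y$ of *types*. The set $T^0_Y$ consists of the complete conjunctions of literals in $p$ and $a_jp$, for $p\in Y$ and $j\in I$. For $T_Y^{n+1}$ we also use the formulas $\hat k_j\theta$ with $\theta\in T^n_{Y'}$ and $Y'\subseteq Y$. By induction, every world satisfies exactly one member of $T^n_Y$. That member has depth at most $n$ and decides every formula of $E_Y$ of depth at most $n$.

### HMS models

An HMS model has disjoint nonempty spaces $S_X$, indexed by sets of atoms, and commuting surjective projections $\omega\mapsto\omega_Y$ from $S_X$ to $S_Y$ for $Y\subseteq X$. We call $X$ the *vocabulary* of $\omega\in S_X$. The truth value of $p\in X$ at $\omega$ depends only on $\omega_{\{p\}}$.

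Each $\omega\in S_X$ has a possibility set $\Pi_i(\omega)\subseteq S_{\alpha_i(\omega)}$, where $\alpha_i(\omega)\subseteq X$. These satisfy:

- **(H1)** $\omega_{\alpha_i(\omega)}\in\Pi_i(\omega)$.
- **(H2)** If $\nu\in\Pi_i(\omega)$, then $\Pi_i(\nu)=\Pi_i(\omega)$.
- **(H3)** $\alpha_i(\omega_Y)=\alpha_i(\omega)\cap Y$ and $\Pi_i(\omega_Y)=\Pi_i(\omega)_{\alpha_i(\omega)\cap Y}$.

These conditions restate Assumption 1 of [1]. To derive (H3) from it, put $C=\alpha_i(\omega)\cap Y$. Preservation of knowledge gives $\Pi_i(\omega_C)=\Pi_i(\omega)_C$. Preservation of ignorance gives $C\subseteq\alpha_i(\omega_Y)\subseteq\alpha_i(\omega)$, so $\alpha_i(\omega_Y)=C$. Preservation of knowledge at $\omega_Y$ then gives $\Pi_i(\omega_Y)=\Pi_i(\omega_C)$.

Formulas of $E_X$ are evaluated on $S_X$. The formula $a_i\varphi$ says that the atoms of $\varphi$ lie in $\alpha_i(\omega)$, and $k_i\varphi$ says in addition that $\varphi$ holds throughout $\Pi_i(\omega)$. By (H3), $\omega$ and $\omega_Y$ agree on $E_Y$.

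A **complement** is a family of correspondences $\Lambda_i$ satisfying:

- **(I1)** $\Lambda_i(\omega)$ is the class of $\omega$ in a partition of its space.
- **(I2)** $\Lambda_i(\omega)_Y=\Lambda_i(\omega_Y)$.
- **(I3)** $\Pi_i$ is constant on $\Lambda_i(\omega)$.
- **(I4)** $\Lambda_i(\omega)_{\alpha_i(\omega)}=\Pi_i(\omega)$.

This is the notion of [1]. There (I4) is the Coherence lemma; with (I1) and (I2) it gives back Implicit Measurability.

**Proof of Theorem A(1).** Take
$$S_{\{p,q\}}=\{pq,\ \bar pq,\ p\bar q\},\quad S_{\{p\}}=\{p,\bar p\},\quad S_{\{q\}}=\{q,\bar q\},\quad S_\emptyset=\{*\},$$
with the evident projections. The agent never knows whether $p$, and she is aware of $q$ exactly when $q$ is true:
$$\Pi(pq)=\Pi(\bar pq)=\{pq,\bar pq\},\qquad \Pi(p\bar q)=\Pi(p)=\Pi(\bar p)=\{p,\bar p\},$$
$$\Pi(q)=\{q\},\qquad\Pi(\bar q)=\Pi(*)=\{*\}.$$
Conditions (H1)–(H3) hold. Conditions (I1) and (I3) force $\Lambda(p\bar q)=\{p\bar q\}$, which violates (I4). ∎

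### The canonical model

The following model $U$ is the canonical model of [11], presented semantically. Its space $S_X$ consists of the $E_X$-theories of worlds in FH models, and projection is restriction. Put
$$\alpha_i(\omega)=\{p:a_ip\in\omega\},\qquad \Pi_i(\omega)=\{\nu\in S_{\alpha_i(\omega)}:\ \eta\in\nu\text{ whenever }k_i\eta\in\omega\}.$$

By compactness, a set $\Gamma\subseteq E_{\alpha_i(\omega)}$ closed under conjunction extends to a member of $\Pi_i(\omega)$ iff $\hat k_i\gamma\in\omega$ for all $\gamma\in\Gamma$. This gives (H3), and it shows that truth in $U$ is membership. Truth and introspection in FH models give (H1) and (H2).

The space $S_\emptyset$ is a singleton. A state of $S_X$ is determined by its true atoms and its possibility sets.

Every state of every HMS model has its theory in $U$ (compare [9]). Indeed, take all states as worlds, the level sets of $\Pi_i$ as $i$-cells, and $A_i=\alpha_i$. By (H1), (H2) and invariance under projection, explicit formulas keep their truth values wherever they were defined.

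## 3. Gluing states

Let $n\in\mathbb N\cup\{\infty\}$. A **plan of range $n$** is a rooted tree whose edges are labelled by agents, with consecutive labels distinct. Write $|u|$ for the distance of a node $u$ from the root. Each node carries a state $\sigma_u$ of one HMS model and, if $|u|\le n$, a state $\tau_u$ of a possibly different one. We require:

- **(P1)** Two states carried by the same node agree on $p$ and on every $a_jp$, for all $p$ in their common vocabulary.
- **(P2)** If $u$ is not entered by an $i$-edge, then the set of $\sigma$-states of its $i$-children is $\Pi_i(\sigma_u)$. If also $|u|<n$, the set of their $\tau$-states is $\Pi_i(\tau_u)$.

A plan defines an FH model on its nodes. Each node $h$ not entered by an $i$-edge *heads* an $i$-cell, consisting of $h$ and its $i$-children. The awareness set on this cell is $\alpha_i(\sigma_h)\cup\alpha_i(\tau_h)$, omitting the second term if $\tau_h$ is absent. An atom is true at a node iff it is true at some state the node carries.

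**Lemma 1.** Each node $u$ agrees with $\sigma_u$ on all explicit formulas in the vocabulary of $\sigma_u$. If $|u|\leq n$, it agrees with $\tau_u$ on all explicit formulas in the vocabulary of $\tau_u$ of depth at most $n-|u|$.

*Proof.* We treat $\tau$ by induction on formulas. The proof for $\sigma$ is the same without the depth bound. Atoms follow from (P1), and the Boolean cases are immediate.

Let $h$ head the $i$-cell of $u$. Within the vocabulary of $\tau_u$, the set $A_i(u)$ coincides with $\alpha_i(\tau_u)$. If $u=h$, this is (P1). Otherwise that vocabulary equals $\alpha_i(\tau_h)=\alpha_i(\tau_u)$, which is contained in $A_i(u)$. This settles $a_i\eta$, and also $k_i\eta$ when $i$ is unaware of $\eta$.

Suppose $i$ is aware of $\eta$. We have $\Pi_i(\tau_u)=\Pi_i(\tau_h)$, and $\eta$ has depth at most $n-|h|-1$. By induction and (P2), $\eta$ holds at all $i$-children of $h$ iff it holds throughout $\Pi_i(\tau_h)$. In that case it holds at $\tau_h$ by (H1), and hence at $h$. So $k_i\eta$ holds at $u$ iff it holds at $\tau_u$. ∎

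Call two states of $U$ *compatible* if they have the same projection to their common vocabulary.

**Lemma 2.** Let $\sigma$ and $\tau$ have vocabularies $X$ and $Z$.

(a) If they are compatible states of $U$, there is a plan of infinite range with root $(\sigma,\tau)$ in which the $i$-children required by (P2) are all the compatible pairs in $\Pi_i(\sigma_u)\times\Pi_i(\tau_u)$. We call it the *full plan*.

(b) If $Z$ and $n$ are finite, and $\sigma,\tau$ agree on $E_{X\cap Z}$ up to depth $n$, there is a plan of range $n$ with root $(\sigma,\tau)$.

*Proof.* Put $C=\alpha_i(\sigma)\cap\alpha_i(\tau)$.

For (a), (H3) gives $\Pi_i(\sigma)_C=\Pi_i(\sigma_{X\cap Z})=\Pi_i(\tau)_C$. So every member of either possibility set has a compatible partner in the other. Continue recursively.

For (b), suppose $n>0$, and let $\sigma'\in\Pi_i(\sigma)$ have type $\theta\in T_C^{n-1}$. Then $\hat k_i\theta$ holds at $\sigma$, and hence at $\tau$. So some $\tau'\in\Pi_i(\tau)$ has type $\theta$. The same holds with the roles reversed. Take as $i$-children all pairs of equal type, and continue with $n-1$. Beyond distance $n$ from the root, use $\sigma$-states alone. ∎

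## 4. The canonical definition

For a state $\omega\in S_X$ of $U$, define
$$\Lambda^*_i(\omega)=\{\nu\in S_X:\Pi_i(\nu)=\Pi_i(\omega)\},\qquad \Sigma_i(\omega)=\{\nu\in S_X:\nu_{\alpha_i(\omega)}\in\Pi_i(\omega)\}.$$
By (H1)–(H3),
$$\Lambda^*_i(\omega)=\{\nu\in\Sigma_i(\omega):\alpha_i(\nu)=\alpha_i(\omega)\}.\tag{1}$$

**Proof of Theorem A(2).** Conditions (I1) and (I3) are clear, and (H3) gives the inclusion $\subseteq$ in (I2).

For the other inclusion, let $A=\alpha_i(\omega)$ and $\nu\in\Lambda_i^*(\omega_Y)$. Then $\alpha_i(\nu)=A\cap Y$ and $\nu_{A\cap Y}\in\Pi_i(\omega)_{A\cap Y}$. So some $\sigma\in\Pi_i(\omega)$ is compatible with $\nu$. Let $\omega'$ be the $E_X$-theory of the root of the full plan for $(\sigma,\nu)$. Then $\omega'_A=\sigma$, $\omega'_Y=\nu$ and $\alpha_i(\omega')=A$. By (1), $\omega'\in\Lambda^*_i(\omega)$.

Next, $\Lambda_i^*(\omega)_A=\Lambda_i^*(\omega_A)=\Pi_i(\omega)$, which is (I4). Every complement refines $\Lambda^*$ by (I3). ∎

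We treat speculative knowledge at the same time. Following [4, 5], an *$X$-awareness bisimulation* between FH models is a family of relations $(B_Y)_{Y\subseteq X}$ such that whenever $w\,B_Y\,v$:

- $w$ and $v$ agree on $p$ and $a_jp$, for all $p\in Y$ and $j\in I$;
- for each $j$, every world in either of their $j$-cells is related by $B_{Y\cap A_j(w)}$ to a world in the other.

Worlds related by $B_X$ are *$X$-bisimilar*. They agree on $E_X$, by induction on formulas. The formula $s_i\varphi$, read "$i$ speculatively knows $\varphi$", holds at $w$ if $\varphi$ holds at every world of every FH model that is $A_i(w)$-bisimilar to a world in the $i$-cell of $w$.

Let $\varphi$ be explicit, with atom set $Z$ and depth $n$. For $Y\subseteq Z$, put $e_i^Y=\bigwedge_{p\in Y}a_ip\wedge\bigwedge_{p\in Z\setminus Y}\neg a_ip$. Define
$$D^*_i\varphi:=\bigwedge_{Y\subseteq Z}\Big(e_i^Y\to\bigwedge\{\neg\hat k_i\theta:\ \theta\in T^n_Y,\ \ \theta\wedge e_i^Y\wedge\neg\varphi\text{ is satisfiable}\}\Big).$$
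Define $D_i^s\varphi$ in the same way, with the condition "$\theta\wedge\neg\varphi$ is satisfiable". Both formulas have atom set $Z$ and depth at most $n+1$.

**Lemma 3.** Let $\omega\in S_X$ be a state of $U$, with $Z\subseteq X$.

(a) $D_i^*\varphi\in\omega$ iff $\varphi$ holds throughout $\Lambda^*_i(\omega)$.

(b) $D_i^s\varphi\in\omega$ iff $\varphi$ holds throughout $\Sigma_i(\omega)$.

(c) $s_i\varphi\leftrightarrow D^s_i\varphi$ is valid.

That $s_i$ can be eliminated is known [4, 5]. We need the explicit formula.

*Proof.* Put $A=\alpha_i(\omega)$ and $Y=A\cap Z$.

Suppose $\nu\in\Sigma_i(\omega)$ contains $\neg\varphi$, and let $\theta\in T^n_Y$ be its type. Then $\hat k_i\theta\in\omega$, and $\nu$ contains $\theta\wedge\neg\varphi$. So $D^s_i\varphi\notin\omega$. If $\nu\in\Lambda_i^*(\omega)$, it also contains $e^Y_i$, so $D^*_i\varphi\notin\omega$.

Conversely, suppose that $\hat k_i\theta\in\omega$ for some $\theta\in T^n_Y$, and that $\tau\in S_Z$ contains $\theta\wedge\neg\varphi$. Choose $\sigma\in\Pi_i(\omega)$ containing $\theta$. By Lemmas 2(b) and 1, the root of some plan satisfies $\sigma$ and $\neg\varphi$. Its $E_X$-theory $\nu$ lies in $\Sigma_i(\omega)$. If $e_i^Y\in\tau$, then $\alpha_i(\nu)=A\cup Y=A$, so $\nu\in\Lambda_i^*(\omega)$. This proves (a) and (b).

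For (c), let $w$ be a world of an FH model $M$, and put $A=A_i(w)$. If $s_i\varphi$ fails at $w$, the first argument shows that $D_i^s\varphi$ fails, because $A$-bisimilar worlds agree on $E_A$.

For the converse, view $M$ as an HMS model with states $(v,X)$, where $v$ is a world and
$$\Pi_j(v,X)=(j\text{-cell of }v)\times\{X\cap A_j(v)\}.$$
Run the second argument with $\sigma=(w',A)$, where $w'$ is a $\theta$-world in the $i$-cell of $w$. In the resulting plan, put $u\,B_{Y'}\,v$ when $\sigma_u=(v,X)$ with $Y'\subseteq X$.

The atomic clause of a bisimulation holds by Lemma 1. If $\sigma_u=(v,X)$, the nodes in the $j$-cell of $u$ carry exactly the worlds in the $j$-cell of $v$, each with a vocabulary containing $X\cap A_j(v)$. So the second clause holds too. The root is therefore $A$-bisimilar to $w'$, and it satisfies $\neg\varphi$. ∎

**Proof of Theorem A(3) and A(4).** Make $S_{\mathrm{At}}$ an FH model, with cells $\Lambda^*_i$ and awareness sets $\alpha_i$. By (I4) and induction, an explicit formula is true at $\omega$ iff it belongs to $\omega$. By Lemma 3(a), $\psi\leftrightarrow\psi^{D^*}$ holds everywhere in this model. So if $\psi$ is valid, then $\psi^{D^*}$ belongs to every theory and is valid. Thus $D^*$ is a definition. It is private by its form and neutral by Lemma 3(a).

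By (1), $\Lambda^*_i(\omega)$ consists of the theories containing
$$\{\eta:k_i\eta\in\omega\}\cup\{\neg a_ip:p\notin\alpha_i(\omega)\}.$$
This gives the description by logical consequence.

Every formula arising in the translation of $\psi$ has at most $|\psi|$ atoms and depth at most $|\psi|$. The relevant sets of types therefore have total size $\mathrm{tow}(O(|\psi|))$. The satisfiability tests cost one further exponential, which proves the time bound. The same bound holds for $D^s$.

Finally, $D_i^*\varphi$ implies $\varphi$ and is constant on the $i$-cells of every FH model. So $D_i^*\varphi\to\ell_i\varphi$ is valid, and hence so is $D_i^*\varphi\to D_i\varphi$. If $D$ is private, then $D_i\varphi$ implies $\varphi$ and is constant on $i$-cells, so the roles can be exchanged. ∎

Since $D^*_i\varphi$ is explicit, it can be evaluated in every HMS model, including one without a complement.

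Neutral definitions are not unique. Refine $\Lambda_i^*$ on $S_{\mathrm{At}}$ by the truth values of the atoms outside $\alpha_i(\omega)$. Changing the value of an atom does not affect formulas in which it does not occur. So the argument above gives a second neutral definition,
$$\bigwedge_{Y,\beta}\big(e^Y_i\wedge\beta\to D_i^*(\beta\to\varphi)\big),$$
where $\beta$ ranges over the valuations of $Z\setminus Y$. Theorem B thus needs more than an analysis of $D^*$.

## 5. Rigidity

Call a complement of $U$ *neutral* if $\Lambda_i(\pi\omega)=\pi\Lambda_i(\omega)$ for all permutations $\pi$ of At.

**Lemma 4.** Let $D$ be a definition. For $\omega\in S_X$, put
$$\Lambda^D_i(\omega)=\{\nu\in S_X:\ \varphi\in\nu\text{ whenever }D_i\varphi\in\omega\}.$$
Then $\Lambda^D$ is a complement of $U$, and it is neutral if $D$ is. For $\varphi\in E_X$, we have $D_i\varphi\in\omega$ iff $\varphi$ holds throughout $\Lambda_i^D(\omega)$.

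*Proof.* If an explicit implication $\bigwedge_m\varphi_m\to\varphi$ is valid, so is $\bigwedge_m\ell_i\varphi_m\to\ell_i\varphi$, and hence so is $\bigwedge_m D_i\varphi_m\to D_i\varphi$. By compactness, a conjunction-closed $\Gamma\subseteq E_X$ therefore extends to a member of $\Lambda^D_i(\omega)$ iff $D_i\neg\gamma\notin\omega$ for all $\gamma\in\Gamma$. This gives the last assertion. Since $D_i$ preserves atom sets, it also gives (I2).

The translations of the S5 axioms give (I1). The translation of $k_i\eta\to\ell_ik_i\eta$, together with symmetry, gives (I3). For $A=\alpha_i(\omega)$, the translation of $k_i\eta\leftrightarrow(\ell_i\eta\wedge a_i\eta)$ gives $\Lambda_i^D(\omega_A)=\Pi_i(\omega)$, and (I4) follows from (I2). Neutrality is immediate. ∎

Call a state *$i$-solitary* if every agent other than $i$ is unaware of every atom at that state. Write
$$\mathrm{sol}_i(X):=\bigwedge_{j\ne i}\ \bigwedge_{p\in X}\neg a_jp .$$

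**Lemma 5 (rigidity).** Let $\Lambda$ be a neutral complement of $U$, and let $\Phi$ be finite. For all $\omega,\omega'\in S_\Phi$:

- **(R1)** $\Lambda_i(\omega)\subseteq\Sigma_i(\omega)$.
- **(R2)** Suppose that $\Pi_i(\omega)=\Pi_i(\omega')$, that this set contains an $i$-solitary state, and that $\omega$ and $\omega'$ have the same projection to $\Phi\setminus\alpha_i(\omega)$. Then $\omega'\in\Lambda_i(\omega)$.

Informally, (R2) says that such an agent has no implicit information about how the atoms she is unaware of are correlated with those she is aware of.

*Proof.* (R1) follows from (I4).

For (R2), put $A=\alpha_i(\omega)$ and $B=\Phi\setminus A$. Let $\pi$ be an involution that swaps $A$ with a set $A'$ disjoint from $\Phi$ and fixes all other atoms. The states $\omega$ and $\pi\omega'$ are compatible. Let $\zeta\in S_{\Phi\cup A'}$ be the theory of the root of their full plan.

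Let $\sigma\in\Pi_i(\omega)$ be $i$-solitary. The states $\sigma$ and $\pi\sigma$ have disjoint vocabularies, so $(\sigma,\pi\sigma)$ is an $i$-child of the root. Hence $\hat k_i\delta\in\zeta$, where
$$\delta=\mathrm{sol}_i(A\cup A')\wedge\bigwedge_{p\in A}(p\leftrightarrow\pi p).$$
By (I4), some $\zeta'\in\Lambda_i(\zeta)$ contains $\delta$. Put $\nu=\zeta'_\Phi$ and $\nu'=\pi(\zeta'_{A'\cup B})$. By (I2) and neutrality, $\nu\in\Lambda_i(\omega)$ and $\nu'\in\Lambda_i(\omega')$.

We claim that $\nu=\nu'$. They have the same true atoms, because of $\delta$. They have the same possibility set for $i$, by (I3). For $j\ne i$, both $\alpha_j(\nu)$ and $\alpha_j(\nu')$ lie in $B$, and $\nu_B=\nu'_B$. So (H3) gives $\Pi_j(\nu)=\Pi_j(\nu_B)=\Pi_j(\nu')$. This proves the claim.

The classes $\Lambda_i(\omega)$ and $\Lambda_i(\omega')$ therefore meet, so they coincide. ∎

The correspondences $\Sigma_i$ also satisfy (R1) and (R2), the latter by (H1). The lower bounds use only these two properties.

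## 6. Simulating propositional quantifiers

Fix two agents $1,2$, an integer $d\ge2$, and the atom sets
$$Q=\{x,y,z\},\qquad V=Q\cup\{t,b\},\qquad\Phi=V\cup\{r\}.$$
Let $\Lambda_1,\Lambda_2$ be **any** correspondences on the space $S_\Phi$ of $U$ that satisfy (R1) and (R2). All formulas below are built from $E_\Phi$ by Boolean connectives and $\ell_1,\ell_2$. We evaluate them on $S_\Phi$, reading $\ell_i\psi$ as truth of $\psi$ throughout $\Lambda_i(\omega)$.

Agent 1's possibility set will store a tree. To quantify over $q\in Q$, we move by $\Lambda_1$ to a "gate", where agent 2 is unaware of $q$ alone, and then apply $\ell_2$. This second step could also move to a different tree. The atom $r$ prevents that, because the first step can make $r$ single out the current state.

### Positions

Put $(i_j,t_j)=(1,t)$ for odd $j$ and $(i_j,t_j)=(2,\neg t)$ for even $j$. Define
$$\Box_j\theta:=k_{i_j}(t_j\to\theta),\quad \Diamond_j\theta:=\neg\Box_j\neg\theta,\quad [j]\theta:=\Box_1\cdots\Box_j\theta,\quad\langle j\rangle\theta:=\neg[j]\neg\theta .$$
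Let $\top_X$ be a tautology with atom set $X$. For $q\in Q$, put $c_q=a_1q\wedge a_2q$ and $\mathrm{Rich}^q_d=\top$. Define
$$\begin{aligned}
\mathrm{Rich}^q_{j-1}&:=\hat k_{i_j}(c_q\wedge q)\wedge\hat k_{i_j}(c_q\wedge\neg q)\wedge k_{i_j}(c_q\to \mathrm{Rich}^q_j)\qquad(1\le j\le d),\\
\mathrm{Gate}_q&:=\neg t\wedge\neg a_2q\wedge\hat k_2\,\mathrm{sol}_2(V\setminus q),\\
\mathrm{Ready}&:=[d]\top_V\wedge\hat k_1(\neg t\wedge\mathrm{sol}_1(V))\wedge\bigwedge_{q\in Q}(\hat k_1\mathrm{Gate}_q\wedge \mathrm{Rich}^q_0),\\
\rho&:=r\wedge\hat k_2\neg r\wedge k_2\,\mathrm{sol}_2(\{r\}),\\
\mathrm{Pos}&:=\mathrm{Ready}\wedge\rho .
\end{aligned}$$
The formula Pos has length $O(d)$. A **position** is a state of $S_\Phi$ containing Pos. At a position, $\alpha_1=V$. The truth of Ready depends only on $\Pi_1$.

Exactly one state $\varrho\in S_{\{r\}}$ contains $\rho$, and $\Pi_2(\varrho)=\{\varrho,\varrho^-\}$ for a state $\varrho^-$ containing $\neg r$. To see this, consider the worlds satisfying $\hat k_2r\wedge\hat k_2\neg r\wedge k_2\mathrm{sol}_2(\{r\})$. This property is constant on 2-cells. At such worlds, $k_j\eta$ is false whenever $j\neq2$ and $r$ occurs in $\eta$. By induction on formulas, two such worlds that agree on $r$ agree on $E_{\{r\}}$.

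For positions, write $\omega\sim_q\omega'$ if $\Pi_1(\omega)_{V\setminus q}=\Pi_1(\omega')_{V\setminus q}$. Such positions agree on $[j]\theta$ and $\langle j\rangle\theta$ for all $\theta\in E_{V\setminus q}$.

For $\chi\in E_{\{t\}}$, say that **$q$ is $\chi$** at $\omega$ if $[j](q\leftrightarrow\chi)\in\omega$ for $1\le j\le d$.

### The quantifiers

Define the abbreviations
$$\forall q\,\psi:=\neg\ell_1\neg\big(\mathrm{Pos}\wedge\mathrm{Gate}_q\wedge\ell_2(\mathrm{Pos}\to\psi)\big),\qquad\exists q\,\psi:=\neg\forall q\,\neg\psi .$$

**Lemma 6.** Let $\omega$ be a position and let $q\in Q$.

(a) If $\psi$ holds at every position $\omega''\sim_q\omega$, then $\omega\models\forall q\,\psi$.

(b) If $\omega\models\forall q\,\psi$ and $\chi\in E_{\{t\}}$, then $\psi$ holds at some position $\omega''\sim_q\omega$ at which $q$ is $\chi$.

*Proof of (a).* Choose $\gamma\in\Pi_1(\omega)$ containing $\mathrm{Gate}_q$. Then $\alpha_2(\gamma)=V\setminus q$. Take the full plan for $(\gamma,\varrho)$. Among the 2-children of the root, keep only
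$$(\gamma_{V\setminus q},\varrho)\qquad\text{and}\qquad(\sigma,\varrho^-)\ \text{ for }\sigma\in\Pi_2(\gamma),$$
and delete the others with their subtrees. The result is still a plan. Let $\omega'\in S_\Phi$ be the theory of its root.

We have $\omega'_V=\gamma$ and $\omega'_{\{r\}}=\varrho=\omega_{\{r\}}$. Hence $\Pi_1(\omega')=\Pi_1(\omega)$, and $\omega'$ satisfies $\mathrm{Pos}\wedge\mathrm{Gate}_q$. By Ready, $\Pi_1(\omega)$ contains a 1-solitary state. So $\omega'\in\Lambda_1(\omega)$ by (R2).

The only $r$-worlds in the root's 2-cell are the root and the child $(\gamma_{V\setminus q},\varrho)$. By Lemma 1, $k_2(r\to\theta)\in\omega'$ for every $\theta\in\gamma_{V\setminus q}$. By (R1), every position $\omega''\in\Lambda_2(\omega')$ therefore has $\omega''_{V\setminus q}=\gamma_{V\setminus q}$. By (H3), $\omega''\sim_q\omega$, so $\omega''\models\psi$. Thus $\omega'$ witnesses $\forall q\,\psi$.

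*Proof of (b).* Let $\omega'\in\Lambda_1(\omega)$ satisfy $\mathrm{Pos}\wedge\mathrm{Gate}_q\wedge\ell_2(\mathrm{Pos}\to\psi)$. By (R1) and (1), $\Pi_1(\omega')=\Pi_1(\omega)$. By $\mathrm{Gate}_q$ and $\rho$, we have $\alpha_2(\omega')=\Phi\setminus q$, and $\Pi_2(\omega')$ contains a 2-solitary state.

It suffices to find a position $\omega''$ at which $q$ is $\chi$ and which satisfies
$$\omega''_{\Phi\setminus q}=\omega'_{\Phi\setminus q},\qquad\omega''_{\{q\}}=\omega'_{\{q\}}.\tag{2}$$
Indeed, (H3) then gives $\omega''\sim_q\omega$ and $\Pi_2(\omega'')=\Pi_2(\omega')$. So $\omega''\in\Lambda_2(\omega')$ by (R2), and $\omega''\models\psi$.

*Construction.* Take the full plan for $(\omega'_{\Phi\setminus q},\omega'_{\{q\}})$. The vocabularies are disjoint, so all pairs are compatible. Call the root a level-0 node, and prune as follows for $j=1,\dots,d$.

At each level-$(j-1)$ node, consider the $i_j$-children $(\sigma,\tau)$ with $t_j\in\sigma$. Keep such a child only if
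$$\mathrm{Rich}^q_j\in\tau\qquad\text{and}\qquad(q\in\tau\iff\chi\in\sigma).$$
Call those kept level-$j$ nodes. Leave all other children untouched.

*The result is a plan.* By induction, a level-$(j-1)$ node $u$ has $\neg t_j$ and $\Box_j\cdots\Box_d\top_{V\setminus q}$ in $\sigma_u$, and $\mathrm{Rich}^q_{j-1}$ in $\tau_u$. At the root this follows from $\mathrm{Gate}_q$ and Ready. In particular, $i_j$ is aware of all of $V$ at $u$.

Every $\sigma\in\Pi_{i_j}(\sigma_u)$ still occurs, because $\mathrm{Rich}^q_{j-1}$ supplies partners containing $\mathrm{Rich}^q_j$ with either value of $q$. Every $\tau\in\Pi_{i_j}(\tau_u)$ still occurs, paired with the projection of $\sigma_u$ given by (H1), which contains $\neg t_j$. So (P2) holds.

*The root has the required theory.* Let $\omega''\in S_\Phi$ be the theory of the root. Lemma 1 gives (2). The $t_j$-worlds in the $i_j$-cell of a level-$(j-1)$ node are exactly its level-$j$ children. Hence $[d]\top_V\in\omega''$, and $q$ is $\chi$ at $\omega''$. By (2), $\omega''$ contains $\rho$ and every $\mathrm{Rich}^{q'}_0$.

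The remaining conjuncts of Ready are $\hat k_1(\neg t\wedge\mathrm{sol}_1(V))$ and the formulas $\hat k_1\mathrm{Gate}_{q'}$. Each has a witness $\gamma\in\Pi_1(\omega')$ containing $\neg t$. The pair $(\gamma_{V\setminus q},\gamma_{\{q\}})$ is a 1-child of the root, and nothing at or below it was deleted. It agrees with $\gamma$ on atoms and awareness, which settles the first conjunct.

For $\mathrm{Gate}_{q'}$, take also $\gamma'\in\Pi_2(\gamma)$ containing $\mathrm{sol}_2(V\setminus q')$. By (H3), the corresponding pair of projections of $\gamma'$ is a 2-child of that node, and it satisfies the same formula. So that node satisfies $\mathrm{Gate}_{q'}$, and $\omega''$ is a position. ∎

We will also use the dual forms of Lemma 6.

- **(∃1)** If $\omega\models\exists q\,\psi$, then $\psi$ holds at some position $\omega''\sim_q\omega$.
- **(∃2)** If, for some $\chi\in E_{\{t\}}$, the formula $\psi$ holds at all positions $\omega''\sim_q\omega$ at which $q$ is $\chi$, then $\omega\models\exists q\,\psi$.

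## 7. The lower bounds

### Comparing nested sets

A position $\omega$ is its own level-0 state. For $1\le j\le d$, the *successors* of a level-$(j-1)$ state $\sigma$ are the members of $\Pi_{i_j}(\sigma)$ containing $t_j$. These are the level-$j$ states. By $[d]\top_V$, they all lie in $S_V$. For $\theta\in E_V$, the formula $[j]\theta$ says that all level-$j$ states satisfy $\theta$.

Let $H_0=\{\emptyset\}$ and $H_{m+1}=\mathcal P(H_m)$, so that $|H_m|=\mathrm{tow}(m)$. The *value* of a state at level $d$ is $\emptyset$. The value of a state at level $j<d$ is the set of the values of its successors, an element of $H_{d-j}$.

Having value $h$ at level $j$ is expressed by a formula $\chi_{j,h}\in E_{\{t\}}$. Put $\chi_{d,\emptyset}=\top$ and
$$\chi_{j,h}=\bigwedge_{g\in h}\Diamond_{j+1}\chi_{j+1,g}\ \wedge\bigwedge_{g\in H_{d-j-1}\setminus h}\neg\Diamond_{j+1}\chi_{j+1,g}.$$

For $v\in V\cup\{\top\}$, let $\|v\|_j$ be the set of values of level-$j$ states satisfying $v$. Then $h\in\|v\|_j$ iff $\langle j\rangle(v\wedge\chi_{j,h})$ holds. So $\|v\|_j$ is invariant under $\sim_q$ for $q\ne v$.

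Put $\mathrm{One}_d(x)=\top$. For $1\le j<d$, put
$$\mathrm{One}_j(x):=\forall y\Big(\langle j\rangle(x\wedge\Diamond_{j+1}y)\to\exists z\big(\langle j{+}1\rangle(y\wedge z)\wedge[j](x\to\Diamond_{j+1}z)\wedge\mathrm{One}_{j+1}(z)\big)\Big).$$
The versions for $y$ and $z$ are obtained by permuting $Q$. There is only one recursive call, so these formulas have length $O(d^2)$.

**Lemma 7.** At a position $\omega$, $\mathrm{One}_j(x)$ holds iff $\|x\|_j$ has at most one element.

*Proof.* We use downward induction on $j$. The case $j=d$ is trivial.

Suppose $\|x\|_j$ has at most one element. Let $\omega'\sim_y\omega$ be a position satisfying the antecedent. Then $\|x\|_j=\{h\}$ for some $h$, and some level-$(j+1)$ state satisfying $y$ has a value $g\in h$. Consider any position $\omega''\sim_z\omega'$ at which $z$ is $\chi_{j+1,g}$. There $g\in\|y\|_{j+1}$, $\|x\|_j=\{h\}$ and $\|z\|_{j+1}=\{g\}$, so all three conjuncts hold. Now apply (∃2) and Lemma 6(a).

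Conversely, suppose $\mathrm{One}_j(x)$ holds. Let $h,h'\in\|x\|_j$ and $g\in h$. By Lemma 6(b), the implication holds at a position $\omega'\sim_y\omega$ at which $y$ is $\chi_{j+1,g}$. Its antecedent is true there. By (∃1), the three conjuncts hold at some position $\omega''\sim_z\omega'$, where $y$ is still $\chi_{j+1,g}$.

The first and third conjuncts give $\|z\|_{j+1}=\{g\}$. The second then gives $g\in h'$. Thus $h\subseteq h'$, and by symmetry $h=h'$. ∎

### Test models

For $F\subseteq H_{d-1}$ and $P\subseteq\bigcup F$, define an FH model $M(F,P)$. Start with the following worlds:

- $o$ and $o'$;
- $w_q$ and $w_q'$, for $q\in Q$;
- all sequences $(h_1,\dots,h_j)$ with $1\le j\le d$, $h_1\in F$ and $h_{m+1}\in h_m$.

The cells are as follows.

| Cell | Agent | Awareness |
|---|---|---|
| the *root cell*: $o,w_x,w_y,w_z$ and all sequences of length 1 | 1 | $V$ |
| $\{o,o'\}$ | 2 | $\{r\}$ |
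| $\{w_q,w'_q\}$ | 2 | $V\setminus q$ |
| a sequence of length $j$ with its one-step extensions | $i_{j+1}$ | $V$ |

All other cells are singletons with empty awareness. Make $r$ true only at $o$, $t$ true exactly at sequences of odd length, and $b$ true exactly at sequences $(h_1,h_2)$ with $h_2\in P$. Finally, replace each world by eight copies lying in the same cells, one for each valuation of $Q$. We write $o$ for one fixed copy of $o$.

The theory of $o$ is a position. For $\mathrm{Rich}^q_0$, note that the copies of a $c_q$-world share its cells and realize both values of $q$. By downward induction on $j$, every $c_q$-world satisfies every $\mathrm{Rich}_j^q$. The root cell contains the $c_q$-world $w_{q'}$ for $q'\neq q$, and $\mathrm{Rich}_0^q$ is constant on that cell. The other conjuncts of Pos can be read from the table.

A sequence of length $j$ satisfies $\chi_{j,h}$ iff its last entry is $h$. Hence at this position
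$$\|\top\|_1=\|x\|_1=F,\qquad\|\top\|_2=\textstyle\bigcup F,\qquad\|b\|_2=P.\tag{3}$$

### Formula size

**Proposition 8.** Suppose an explicit formula $\theta$ holds at exactly those worlds whose $E_\Phi$-theory satisfies $\mathrm{One}_1(x)$. Then $\theta$ has at least $\mathrm{tow}(d-2)$ distinct subformulas.

*Proof.* Write $M(F)=M(F,\emptyset)$. By Lemma 7 and (3), $\theta$ holds at $o$ in $M(F)$ iff $|F|\le1$.

Let the *signature* of $h\in H_{d-1}$ be the set of subformulas $k_1\eta$ of $\theta$ that are true on the root cell of $M(\{h\})$. Suppose $h\neq h'$ have the same signature.

The model $M(\{h,h'\})$ is the union of $M(\{h\})$ and $M(\{h'\})$. Its root cell is the union of their root cells. Every other cell is a cell of each of the two models that it meets.

By induction, every subformula of $\theta$ keeps its truth value at every world on passing from either model to the union. The only nontrivial case is $k_1\eta$ on the root cell. It holds in the union iff it holds in both models, and the two models agree on it.

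So $\theta$ holds at $o$ in $M(\{h,h'\})$, a contradiction. All signatures are therefore distinct. If $\theta$ has $N$ distinct subformulas, then $2^N\ge\mathrm{tow}(d-1)$. ∎

### Computational complexity

Star-free expressions over $\{0,1\}$ are built from $\emptyset,\varepsilon,0,1$ by union, concatenation and complement. Their equivalence problem is TOWER-complete ([14]; see [13, §3.1]). Taking symmetric differences, so is their emptiness problem.

**Proposition 9.** From a star-free expression $e$ one can compute in polynomial time a formula $\psi_e$, independent of $\Lambda_1,\Lambda_2$, that holds at some state of $S_\Phi$ iff $L(e)\ne\emptyset$.

*Proof.* Let $|e|$ be the size of the syntax tree of $e$, and put $d=|e|+2$.

*Step 1: interpreting first-order logic.* A position determines a finite two-sorted structure. Its *points* are $\|\top\|_2$, its *sets* are $\|\top\|_1$, and it has the relation $\in$ and the predicate $P=\|b\|_2$. This structure is invariant under every $\sim_q$.

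Consider equality-free first-order formulas in the variables $x,y,z$, where $\exists^1$ binds a set and $\exists^2$ binds a point. Translate them by commuting with Boolean connectives and putting
$$\begin{aligned}
(x\in y)^\circ&=\exists z\big(\mathrm{One}_2(z)\wedge\langle2\rangle(x\wedge z)\wedge\langle1\rangle(y\wedge\Diamond_2z)\big),\\
P(x)^\circ&=\exists z\big(\mathrm{One}_2(z)\wedge\langle2\rangle(x\wedge z)\wedge\langle2\rangle(b\wedge z)\big),\\
(\exists^jx\,\theta)^\circ&=\exists x\big(\langle j\rangle x\wedge\mathrm{One}_j(x)\wedge\theta^\circ\big),
\end{aligned}$$
and likewise under permutations of $Q$.

Suppose that at a position each free variable $v$ of sort $j$ has $\|v\|_j=\{h_v\}$. We claim that $\theta^\circ$ holds iff $\theta$ is true under the assignment $v\mapsto h_v$.

If an atomic formula is true, apply (∃2) with $\chi_{2,h_x}$. If its translation holds, then (∃1) and Lemma 7 give a position with $\|z\|_2=\{h_x\}$. There the last conjunct gives $h_x\in h_y$ or $h_x\in P$, respectively.

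For a quantifier, (∃1) and Lemma 7 produce a witness, and (∃2) with $\chi_{j,h}$ realizes any witness $h$. The values of the other variables are unchanged. This proves the claim.

*Step 2: coding words.* Define a preorder on points by $x\preceq y:=\forall^1z\,(y\in z\to x\in z)$. Let Lin say that $\preceq$ is total and that $P$ is constant on its equivalence classes. Under Lin, classes $C_0\prec\dots\prec C_m$ spell a word of length $m$, whose letters are the values of $P$ on $C_0,\dots,C_{m-1}$.

For each subexpression $f$, define a formula $f(x,y)$ saying that $x\preceq y$ and that the factor from $x$ up to, but excluding, $y$ lies in $L(f)$. The base cases, union and complement are immediate. Concatenation is $\exists^2z\,(f(x,z)\wedge f'(z,y))$. Three variables suffice.

Let $\theta_e$ say that Lin holds and that $e(x,y)$ holds for some least $x$ and greatest $y$. Put $\psi_e=\mathrm{Pos}\wedge\theta_e^\circ$.

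*Step 3: correctness.* If $\psi_e$ holds at some state, the word spelled there lies in $L(e)$.

Conversely, suppose $L(e)\neq\emptyset$. The usual constructions give an automaton for $e$, with $\varepsilon$-moves and several initial states, that has at most $\mathrm{tow}(|e|)$ states: union and concatenation add the numbers of states, and complement exponentiates. So $L(e)$ contains a word of some length $m<\mathrm{tow}(d-2)$.

List $m+1$ distinct elements of $H_{d-2}$. Let $F$ consist of the nonempty initial segments of this list, and let $P$ code the word. By (3), $\psi_e$ holds at the theory of $o$ in $M(F,P)$. ∎

### Proofs of Theorems B and C

Let $D$ be a neutral definition. By Lemmas 4 and 5, $\Lambda^D$ satisfies (R1) and (R2). By Lemma 4, each formula $\psi$ of §§6–7 holds at $\omega$ under $\Lambda^D$ iff $\psi^D\in\omega$.

Proposition 8 now gives Theorem B(1), with $\varphi_d=\mathrm{One}_1(x)$. By Proposition 9, $\neg\psi_e$ belongs to the logic of $D$ iff $L(e)=\emptyset$, which gives TOWER-hardness. For $D^*$, translating and then testing validity takes time $\mathrm{tow}(O(|\psi|))$. This proves Theorem B(2).

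For Theorem C, use $\Sigma$ in place of $\Lambda^D$ and write $s_i$ for $\ell_i$. By Lemma 3(b) and (c), each formula of §§6–7 then holds at a world iff it holds under $\Sigma$ at the $E_\Phi$-theory of that world. Propositions 8 and 9 give the two lower bounds, and translation by $D^s$ gives the upper bound. ∎

In the lower bounds, neutrality is used only in Lemma 5. Whether a definition that depends on the names of the atoms can be elementary is left open.
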